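\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tn}{\T(\N)}
\newcommand{\qt}{\mathcal{QT}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
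\newcommand{\dd}{\mathfrak{d}}
\newcommand{\covm}{\operatorname{cov}(\mathcal{M})}
\newcommand{\LR}{\mathrm{LR}}

\begin{document}

\title[Primitivity of the diagonal ideals]
{Primitivity of the diagonal ideals of a nest algebra is independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lance asked whether Ringrose's diagonal ideals are primitive, and Orr proved
that on separable Hilbert space they are if the Continuum Hypothesis holds.
We show that the question cannot be decided in ZFC. A diagonal ideal which does
not come from an atom is primitive, on either side, exactly when
$B(\ell^2(\kappa))$ has a state of a certain kind, where $\kappa$ is the
cofinality of the nest at the point concerned. In the separable case such states
exist if $\covm=\dd$. They do not exist under near coherence of filters, and then
none of these ideals is primitive. For nonseparable spaces we prove in ZFC that
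every diagonal ideal whose cofinality is a successor cardinal is primitive.
We also identify the faithful irreducible representations of the upper triangular
operators modulo the compacts.
\end{abstract}

\maketitle

\section{Introduction}

The Jacobson radical of an algebra is defined by its irreducible representations,
but for non-selfadjoint operator algebras the radical is often much easier to find
than the representations are. Nest algebras illustrate this well. Ringrose
\cite{Ringrose} attached to each point of a nest its \emph{diagonal ideals}, made up
of the operators which vanish asymptotically on the diagonal as the point is
approached from one side. He proved that their intersection is the radical, and
that each primitive ideal contains exactly one of them. Lance \cite{Lance} then
asked whether the diagonal ideals are themselves primitive; the problem is also
recorded in \cite{Davidson}. The answer is plainly yes for the ideals which come
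from atoms. We call the others \emph{limit} diagonal ideals. Every infinite nest
has at least one, and the simplest example is the ideal of compact operators in the
algebra of infinite upper triangular matrices.

The strongest earlier result known to us is due to Orr \cite[Theorem 3.7]{Orr}:
if the Continuum Hypothesis holds and the Hilbert space is separable, then all
diagonal ideals are primitive. His proof is a recursion of length $\omega_1$
through the elements of the algebra. It leaves open whether the set-theoretic
hypothesis is needed, whether the answer could depend on the nest, and what happens
on larger spaces.

Our main result, Theorem~\ref{main-thm}, is that Lance's question is independent
of ZFC, and that on separable spaces the answer never depends on the nest or on the
limit point. Either all the limit diagonal ideals of all nest algebras are both
left and right primitive, or none of them is primitive on either side. The first
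alternative holds if $\covm=\dd$. This is weaker than the Continuum Hypothesis,
and follows for example from Martin's Axiom. The second alternative holds under
the principle of near coherence of filters (NCF), which Blass and Shelah
\cite{BlassShelah87,BlassShelah89} proved consistent with ZFC.

We also remove the assumption of separability. A limit diagonal ideal has a
cofinality $\kappa$, which is a regular cardinal, and we show in
Theorem~\ref{criterion-thm} that the ideal is primitive if and only if
$B(\ell^2(\kappa))$ has what we call a \emph{long-range state}. This is a state
which has norm one on the operators supported above a curve, however far from the
diagonal the curve is drawn. When $\kappa$ is a successor cardinal such states exist
in ZFC, so the corresponding ideals are primitive with no additional hypothesis.
Under the Generalized Continuum Hypothesis all diagonal ideals on all Hilbert spaces
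are primitive. The one case whose status in ZFC we do not determine is that of
weakly inaccessible cofinality.

Long-range states behave somewhat like Q-points and rapid ultrafilters, and that
theory suggested the set-theoretic hypotheses used here. Q-points exist if
$\covm=\dd$ \cite{Canjar}, but there are none in Laver's model \cite{Miller} or
under NCF \cite{Blass86}. Avil\'es, Mart\'inez-Cervantes, Poveda and S\'aenz
\cite{AMPS} extended such nonexistence results to finitely additive measures and
applied them to Banach spaces. Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski
\cite[Proposition 2.11]{BCM} used a strengthening of NCF to reduce measures to
ultrafilters, and we make a reduction of the same kind. On the positive side,
we take from \cite[Lemma 3.5]{Orr} the idea of making new almost invariant vectors
by averaging old ones along a shift.

Section~\ref{states-sect} develops the properties of long-range states and
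Section~\ref{criterion-sect} relates them to primitivity. We construct them in
Section~\ref{positive-sect} and rule them out under NCF in
Section~\ref{negative-sect}. In Section~\ref{upper-sect} we apply the results to the
infinite upper triangular matrices and the quasitriangular algebra.

\section{Preliminaries}\label{prelim-sect}

Hilbert spaces are complex and may have any dimension. A \emph{nest} $\N$ on $\H$
is a complete chain of projections containing $0$ and $I$, and $\tn$ is the algebra
of all $T\in B(\H)$ with $N^\perp TN=0$ for every $N\in\N$. We write $N^-$ for the
supremum of the members of $\N$ strictly below $N$, and $N^+$ for the infimum of those
strictly above. The rank-one operator $xy^*=\ip{\,\cdot\,,y}x$ lies in $\tn$ whenever
$x\in\ran M$ and $y\in\ran M^\perp$ for some $M\in\N$. Our general reference
is \cite{Davidson}.

\begin{definition}
For $T\in\tn$, and for $N>0$ and $N<I$ respectively, put
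\[
 i_N^-(T):=\inf_{M<N}\|(N-M)T(N-M)\|,\qquad
 i_N^+(T):=\inf_{M>N}\|(M-N)T(M-N)\|,
\]
where $M$ runs through $\N$. The kernels $\I_N^-$ and $\I_N^+$ of these
submultiplicative seminorms are the \emph{diagonal ideals}. We call $\I_N^-$ a
\emph{limit} diagonal ideal if $N=N^-$, and its \emph{cofinality} is then the least
size of a cofinal subset of $\{M\in\N:M<N\}$. The same terms apply to $\I_N^+$ when
$N=N^+$, with the order reversed.
\end{definition}

The cofinality is an infinite regular cardinal no greater than $\dim\H$, so on a
separable space it is $\omega$. A diagonal ideal which is not a limit is the kernel of
the compression of $\tn$ onto $B(E\H)$ for an atom $E$, and so is left and right
primitive. Taking adjoints carries $\I_N^+$ to the ideal $\I_{N^\perp}^-$ of
$\T(\N^\perp)$, preserves cofinality, and interchanges left and right.

\begin{remark}\label{prim-remark}
Irreducibility is always meant algebraically. An ideal $P$ of a unital Banach algebra
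is left (right) primitive if and only if it is the largest two-sided ideal inside some
maximal left (right) ideal $L$; see \cite[Chapter III]{BonsallDuncan}. In either case
the set $1+L$ is closed under multiplication, and $x\notin P$ if and only if
$axb\in 1+L$ for some $a$ and $b$.
\end{remark}

From now on $\kappa$ is an infinite regular cardinal, and each ordinal is identified
with the set of its predecessors. Write $\B_\kappa:=B(\ell^2(\kappa))$, let
$(e_\alpha)_{\alpha<\kappa}$ be the standard basis, and put
$X_{\alpha\beta}:=\ip{Xe_\beta,e_\alpha}$. For $\sigma\subseteq\kappa$ let $P_\sigma$
be the projection onto the closed span of $\{e_\alpha:\alpha\in\sigma\}$. The
projections $P_\gamma$ for $\gamma\le\kappa$ form a nest, whose algebra $\T(\kappa)$
consists of the upper triangular operators.

Let $\Phi_\kappa$ be the set of strictly increasing functions $f:\kappa\to\kappa$ with
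$f(\alpha)>\alpha$ for all $\alpha$, ordered pointwise. By regularity, every function
from $\kappa$ to $\kappa$ is bounded by a member of $\Phi_\kappa$. The \emph{dominating
number} $\dd_\kappa$ is the least size of a cofinal subset of $\Phi_\kappa$. It satisfies
$\kappa<\dd_\kappa\le2^\kappa$, and $\dd_\omega$ is the usual cardinal $\dd$.

We need three results from set theory. The first concerns $\covm$, the least number
of meagre sets which cover the real line. One always has $\aleph_1\le\covm\le\dd$.

\begin{theorem}[{see \cite[Section 7]{BlassHandbook}}]\label{cov-thm}
Given fewer than $\covm$ dense subsets of a countable partial order, there is a filter
which meets them all.
\end{theorem}

If $\U$ is a free ultrafilter on $\omega$ and $h:\omega\to\omega$ is finite-to-one,
then $h(\U):=\{\sigma:h^{-1}(\sigma)\in\U\}$ is again a free ultrafilter. The principle
NCF says that any two free ultrafilters on $\omega$ have the same image under some
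finite-to-one map.

\begin{theorem}[\cite{Blass86,BlassShelah87,BlassShelah89}]\label{ncf-thm}
If ZFC is consistent then so is ZFC${}+{}$NCF. Under NCF, every free ultrafilter on
$\omega$ has a finite-to-one image which is generated by fewer than $\dd$ sets.
\end{theorem}

The last is the Hewitt--Marczewski--Pondiczery theorem.

\begin{theorem}[{\cite[Theorem 2.3.15]{Engelking}}]\label{hmp-thm}
Let $\mu$ be an infinite cardinal. A product of at most $2^\mu$ discrete spaces, each
of size at most $\mu$, has a dense subset of size at most $\mu$.
\end{theorem}

\section{Long-range states}\label{states-sect}

For $f\in\Phi_\kappa$ define
\[
 \J_f:=\{X\in\B_\kappa: X_{\alpha\beta}=0\text{ whenever }\beta<f(\alpha)\}.
\]
This is a weak*-closed two-sided ideal of $\T(\kappa)$, and it shrinks as $f$ grows.

\begin{definition}
A state on $\B_\kappa$ is \emph{long-range} if its restriction to $\J_f$ has norm $1$
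for every $f\in\Phi_\kappa$. We write $\LR(\kappa)$ for the statement that $\B_\kappa$
has a long-range state.
\end{definition}

The aim of this section is to show that an apparently much weaker condition implies
$\LR(\kappa)$, and that $\LR(\kappa)$ in turn yields irreducible representations.
For $\psi\in\B_\kappa^*$ put
\[
 \rho(\psi):=\inf_{f\in\Phi_\kappa}\|\psi|_{\J_f}\|.
\]
The infimum is a limit along the directed set $\Phi_\kappa$, so $\rho$ is a seminorm,
and it is bounded by the norm. Although the $\J_f$ are ideals only of $\T(\kappa)$,
in the limit they absorb all of $\B_\kappa$.

\begin{lemma}\label{absorb-lemma}
For all $A,B\in\B_\kappa$ and $\psi\in\B_\kappa^*$ we have
$\rho(\psi(A\,\cdot\,B))\le\|A\|\,\|B\|\,\rho(\psi)$.
\end{lemma}

\begin{proof}
Call an operator \emph{banded} if each of its rows and columns is supported in a
bounded subset of $\kappa$. If $\kappa>\omega$, every operator is banded. If
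$\kappa=\omega$, we can make any operator banded by deleting a tail from each row and
column, and the deleted entries can be made to have arbitrarily small square sum. So
by continuity we may suppose that $A$ and $B$ are banded.

Fix $f$. For each $\alpha'<\kappa$ consider those $\beta'$ for which there are
$\alpha,\beta$ with
\[
 A_{\alpha\alpha'}\ne0,\qquad \beta<f(\alpha),\qquad B_{\beta'\beta}\ne0.
\]
By regularity they form a bounded set. Choose $g\in\Phi_\kappa$ so that $g(\alpha')$
exceeds all of them, for every $\alpha'$. If $X\in\J_g$ and $\beta<f(\alpha)$ then
$\ip{XBe_\beta,A^*e_\alpha}=0$. Thus $A\J_gB\subseteq\J_f$, and the inequality follows.
\end{proof}

We regard functionals on $\B_\kappa$ as normal functionals on the von Neumann algebra
$\B_\kappa^{**}$, and we extend $*$-representations normally in the same way
\cite[Chapter III]{Takesaki}. The annihilator in $\B_\kappa^{**}$ of
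$\J_f^\perp\subseteq\B_\kappa^*$ is denoted by $\J_f^{\perp\perp}$. It is the weak*
closure of $\J_f$ in the bidual.

\begin{proposition}\label{z-prop}
There is a central projection $z\in\B_\kappa^{**}$ with the following properties, where
$z\psi$ denotes the functional $X\mapsto\psi(zX)$.
\begin{enumerate}
\item $z\B_\kappa^{**}\subseteq\J_f^{\perp\perp}$ for every $f$, and $zP_\gamma=0$ for
every $\gamma<\kappa$.
\item $\rho(\psi)=\|z\psi\|$ for every $\psi\in\B_\kappa^*$.
\item A state $\varphi$ is long-range if and only if $\varphi(z)=1$. Moreover
$\LR(\kappa)$ holds if and only if $\rho(\psi)>0$ for some $\psi\in\B_\kappa^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{absorb-lemma}, the annihilator of the closed subspace $\ker\rho$ is
invariant under multiplication by $\B_\kappa$ on both sides. Being weak*-closed, it is
an ideal of $\B_\kappa^{**}$, and it equals $z\B_\kappa^{**}$ for a central projection
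$z$. Since $\J_f^\perp\subseteq\ker\rho$, we have
$z\B_\kappa^{**}\subseteq\J_f^{\perp\perp}$. If $f(0)\ge\gamma$ then $\J_fP_\gamma=0$,
and so $zP_\gamma=0$. This proves (1).

By (1), $\|z\psi\|\le\|\psi|_{\J_f^{\perp\perp}}\|=\|\psi|_{\J_f}\|$ for all $f$. On the
other hand $\psi-z\psi\in\ker\rho$, so $\rho(\psi)=\rho(z\psi)\le\|z\psi\|$. This proves
(2). In particular $\rho(\varphi)=\varphi(z)$ for a state $\varphi$. Finally, if
$\rho\ne0$ then $z\ne0$, and some state takes the value $1$ at $z$.
\end{proof}

Note that by (1) a long-range state on $\B_\omega$ vanishes on the compact operators.
The next lemma lets us verify that $\rho(\psi)>0$ without any norm estimates.

\begin{lemma}\label{nonvanishing-lemma}
Suppose that $\psi\in\B_\kappa^*$ annihilates none of the $\J_f$, but annihilates
$P_\gamma\J_f$ for all $\gamma<\kappa$ and all $f$. Then $\rho(\psi)>0$.
\end{lemma}

\begin{proof}
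If not, choose $f_n$ for $n<\omega$ with $\|\psi|_{\J_{f_n}}\|\to0$, and then
$f\in\Phi_\kappa$ with $f(\alpha)\ge f_n(\alpha)$ whenever $\alpha\ge n$. For $X\in\J_f$
we have $P_n^\perp X\in\J_{f_n}$, so that
\[
 |\psi(X)|=|\psi(P_n^\perp X)|\le\|\psi|_{\J_{f_n}}\|\,\|X\|\longrightarrow0.
\]
Thus $\psi$ annihilates $\J_f$, a contradiction.
\end{proof}

We now look for pure long-range states. The definition does not describe a weak*-closed
condition, so we first need to find a suitable closed face of the state space.

\begin{lemma}\label{positive-lemma}
Let $\varphi$ be a long-range state and let $f\in\Phi_\kappa$. There is a positive
contraction $C\in\B_\kappa$ with $\varphi(C)=0$ and $\dist(I-C,\J_f)<1/2$.
\end{lemma}

\begin{proof}
First let $\chi$ be any positive functional with $\chi(I-z)=0$, and let $\e>0$. Let $\C$
be the convex set of positive contractions $A\in\B_\kappa$ with $\chi(A)<\e$. By
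Kaplansky's density theorem, $I-z$ is in the weak* closure of $\C$ in $\B_\kappa^{**}$.
If $I-\C$ were at positive distance from $\J_f$, the Hahn--Banach theorem would give
$\psi\in\J_f^\perp$ with $\operatorname{Re}\psi\ge1$ on $I-\C$. Then
$\operatorname{Re}\psi(z)\ge1$, although $z\in\J_f^{\perp\perp}$. Hence some $A\in\C$ lies
within $\e$ of $I+\J_f$.

Put $D_0:=I$, and for $n\ge1$ apply this with
$\chi_n:=\varphi(D_{n-1}^*\,\cdot\,D_{n-1})$ and $\e_n:=2^{-n-3}$. This is allowed because
$z$ is central. Call the resulting operator $A_n$ and put $D_n:=A_nD_{n-1}$. The positive
contractions
\[
 C_n:=D_n^*D_n=A_1\cdots A_nA_n\cdots A_1
\]
decrease strongly to some $C$, and $\varphi(C)\le\varphi(C_n)=\chi_n(A_n^2)<\e_n$. So
$\varphi(C)=0$. As $I+\J_f$ is closed under multiplication,
\[
 \dist(C_n,I+\J_f)\le\prod_{k=1}^n(1+\e_k)^2-1\le e^{1/4}-1<\tfrac12 .
\]
The bound $e^{1/4}-1$ passes to $C$ because $\J_f$ is weak*-closed in $\B_\kappa$.
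\end{proof}

\begin{theorem}\label{pure-thm}
\leavevmode
\begin{enumerate}
\item If $\varphi$ is a long-range state, there is a pure long-range state which
vanishes at every positive operator at which $\varphi$ vanishes.
\item Let $\pi$ be the GNS representation, on $\H_\pi$, of a pure long-range state.
For every $f\in\Phi_\kappa$ and every nonzero $v\in\H_\pi$,
\[
 \{\pi(X)v:X\in\J_f\}=\{\pi(X^*)v:X\in\J_f\}=\H_\pi .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The states which vanish at every positive operator in $\ker\varphi$ form a nonempty
weak*-closed face, which contains a pure state $\psi$. Given $f$, take $C$ from
Lemma~\ref{positive-lemma} and $X\in\J_f$ with $\|I-C-X\|<1/2$. Then $|\psi(X)|>1/2$ and
$\|X\|<3/2$. Hence $\psi(z)=\rho(\psi)\ge1/3$. A pure state takes only the values $0$ and
$1$ at central projections, so $\psi(z)=1$. This proves (1).

In (2) we have $\pi(z)=I$. For $w\in\H_\pi$ the functional $\chi:=\ip{\pi(\cdot)v,w}$
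therefore satisfies $z\chi=\chi$, and it has norm $\|v\|\,\|w\|$ by irreducibility and
Kaplansky's theorem. By Proposition~\ref{z-prop}, its restriction to $\J_f$ has the same
norm. So the map $X\mapsto\pi(X)v$ from $\J_f$ to $\H_\pi$ has an adjoint which is bounded
below, and is therefore onto. Interchanging $v$ and $w$ shows that $\chi$ also has norm
$\|v\|\,\|w\|$ on $\{X^*:X\in\J_f\}$, which gives the other equality.
\end{proof}

\section{A criterion for primitivity}\label{criterion-sect}

In this section we transfer the problem from an arbitrary nest to $\ell^2(\kappa)$.
Fix a nest $\N$ on $\H$ and $N=N^->0$ in $\N$, and let $\kappa$ be the cofinality of
$\I_N^-$. Choose a strictly increasing family $(N_\alpha)_{\alpha<\kappa}$ cofinal in
$\{M\in\N:M<N\}$, and unit vectors $u_\alpha\in\ran(N_{\alpha+1}-N_\alpha)$. Define an
isometry $W:\ell^2(\kappa)\to\H$ by $We_\alpha:=u_\alpha$.

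We shall use the following observation. Let $Y,Z:\ell^2(\kappa)\to\H$ be bounded and let
$X\in\B_\kappa$. If $(Ye_\alpha)(Ze_\beta)^*\in\tn$ whenever $X_{\alpha\beta}\ne0$, then
$YXZ^*\in\tn$, since it is a weak limit of linear combinations of those rank-one
operators. This gives the first of the inclusions
\begin{equation}\label{W-equ}
 W\J_fW^*\subseteq\tn,\qquad W^*\tn W\subseteq\T(\kappa),
\end{equation}
and the second is immediate. Since $(N-N_\gamma)W=WP_\gamma^\perp$, we also have
\begin{equation}\label{seminorm-equ}
 i_N^-(WXW^*)=\inf_{\gamma<\kappa}\|P_\gamma^\perp XP_\gamma^\perp\|\qquad(X\in\J_f).
\end{equation}
In particular $WP_\gamma\J_fW^*\subseteq\I_N^-$ for $\gamma<\kappa$, whereas the shift
$S_f:=\sum_\alpha e_\alpha e_{f(\alpha)}^*\in\J_f$ has $WS_fW^*\notin\I_N^-$.

The next lemma takes the place of the block diagonalization in \cite[Lemma 3.3]{Orr}.

\begin{lemma}\label{factor-lemma}
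If $T\in\tn\setminus\I_N^-$, there is an $f\in\Phi_\kappa$ such that every member of
$W\J_fW^*$ has the form $ATB$ with $A,B\in\tn$.
\end{lemma}

\begin{proof}
We may assume that $i_N^-(T)>1$. Put $\e_\alpha:=4^{-\alpha-1}$ if $\kappa=\omega$, and
$\e_\alpha:=0$ otherwise. We choose recursively ordinals
$\alpha<\gamma_\alpha<\delta_\alpha<\kappa$ and vectors $x_\alpha,y_\alpha$ of norm at most
$1$ in the range of $F_\alpha:=N_{\delta_\alpha}-N_{\gamma_\alpha}$, such that
$\ip{Ty_\alpha,x_\alpha}=1$ and
\[
 \gamma_\alpha>\delta_\beta,\qquad
 \|(N-N_{\gamma_\alpha})T^*x_\beta\|\le\e_\alpha\qquad\text{for all }\beta<\alpha .
\]
For any vector $x$, the quantity $\|(N-N_\gamma)x\|$ decreases to zero, and it is
eventually zero if $\kappa>\omega$. So a suitable $\gamma_\alpha$ exists by regularity.
The compression of $T$ to $N-N_{\gamma_\alpha}$ has norm greater than $1$. Hence
$\|F_\alpha TF_\alpha\|>1$ for large $\delta_\alpha$, and $x_\alpha$ and $y_\alpha$ can then
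be found.

The $F_\alpha$ are pairwise orthogonal, so $Ye_\alpha:=y_\alpha$ and $Ze_\alpha:=x_\alpha$
define contractions. The operator $G:=Z^*TY$ is upper triangular with ones on the diagonal,
and $|G_{\beta\alpha}|\le\e_\alpha$ for $\beta<\alpha$. Thus $G-I$ has Hilbert--Schmidt norm
less than $1$, and $G$ is invertible in $\T(\kappa)$.

Choose $f\in\Phi_\kappa$ with $f(\alpha)\ge\delta_\alpha$ for all $\alpha$. Given $X\in\J_f$,
put
\[
 A:=WZ^*,\qquad B:=Y(G^{-1}X)W^*.
\]
We have $u_\alpha x_\alpha^*\in\tn$ because $\gamma_\alpha>\alpha$, so $A\in\tn$. Also
$G^{-1}X\in\J_f$, and $y_\alpha u_\beta^*\in\tn$ when $\beta\ge\delta_\alpha$, so $B\in\tn$.
Finally $ATB=WGG^{-1}XW^*=WXW^*$.
\end{proof}

\begin{theorem}\label{criterion-thm}
Let $\I$ be a limit diagonal ideal, of cofinality $\kappa$, in any nest algebra.
The following are equivalent.
\begin{enumerate}
\item $\I$ is left primitive.
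\item $\I$ is right primitive.
\item $\LR(\kappa)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Taking adjoints if necessary, we may assume that $\I=\I_N^-$ as above.

Suppose (3) holds. By Theorem~\ref{pure-thm} there is a pure long-range state $\psi$. Let
$\pi$ be its GNS representation and $v$ the cyclic vector. The state
$\tilde\psi(T):=\psi(W^*TW)$ on $B(\H)$ takes the value $\psi(P_\gamma^\perp)=1$ at each
$N-N_\gamma$, and so it vanishes on $\I$. It also vanishes on the left ideal
\[
 \L_0:=\{T\in\tn:\tilde\psi(T^*T)=0\}.
\]
Hence $\L_0+\I$ is contained in a maximal left ideal $\L$. Given $T\in\tn\setminus\I$, take
$f$ from Lemma~\ref{factor-lemma}, and use Theorem~\ref{pure-thm} to find $X\in\J_f$ with
$\pi(X)v=v$. The operator $R:=I-WXW^*$ satisfies $RW=W(I-X)$, so
$\tilde\psi(R^*R)=\|\pi(I-X)v\|^2=0$. Thus $WXW^*=ATB$ belongs to $I+\L$, and no two-sided
ideal contained in $\L$ can contain $T$. So $\I$ is the largest two-sided ideal in $\L$,
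which proves (1). For (2), argue in the same way with the right ideal
$\{T\in\tn:\tilde\psi(TT^*)=0\}$ and an $X\in\J_f$ for which $\pi(X^*)v=v$.

Conversely, suppose $\I$ is the largest two-sided ideal in a maximal left or right ideal
$\L$. No member of $\L$ is invertible in $\tn$, so $\dist(I,\L)=1$. By the Hahn--Banach
theorem there is a state $\varphi$ on $B(\H)$ which vanishes on $\L$. By
Remark~\ref{prim-remark}, for each $f\in\Phi_\kappa$ there are $A_f,B_f\in\tn$ with
\[
 R_f:=A_fWS_fW^*B_f\in I+\L .
\]
Fix one $g\in\Phi_\kappa$, and define $\psi\in\B_\kappa^*$ by
\[
 \psi(X):=\varphi\bigl(A_gWS_gXS_gW^*B_g\bigr).
\]
For any $f$, the inclusions (\ref{W-equ}) show that
\[
 X_f:=(W^*B_gA_fW)\,S_f\,(W^*B_fA_gW)
\]
belongs to $\J_f$. Moreover $\psi(X_f)=\varphi(R_gR_fR_g)=1$, since $I+\L$ is closed under
multiplication. On the other hand, if $X\in P_\gamma\J_f$ with $\gamma<\kappa$, then
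$WXW^*\in\I$, and so
\[
 A_gWS_gXS_gW^*B_g=A_g(WS_gW^*)(WXW^*)(WS_gW^*)B_g\in\I\subseteq\L .
\]
Hence $\psi(X)=0$. Lemma~\ref{nonvanishing-lemma} gives $\rho(\psi)>0$, and (3) follows from
Proposition~\ref{z-prop}.
\end{proof}

\begin{remark}\label{prime-remark}
Whether or not $\LR(\kappa)$ holds, $\tn/\I_N^-$ is prime and semisimple. Indeed, by
Lemma~\ref{factor-lemma} any ideal not contained in $\I_N^-$ contains $WS_fW^*$ for all large
$f$, and by (\ref{seminorm-equ}) the seminorm $i_N^-$ equals $1$ on every power of this
operator. Consequences of primitivity of this sort were already studied in \cite{Lance}.
\end{remark}

\section{When the diagonal ideals are primitive}\label{positive-sect}

We shall obtain long-range states as limits of vector states which are almost invariant
under families of shifts. The construction is purely combinatorial.

A partial injection $s$ from $\kappa$ to $\kappa$, which we identify with its graph, is
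\emph{$f$-fast} if $s(\alpha)\ge f(\alpha)$ for all $\alpha\in\dom s$. In that case the partial
isometry $S_s:=\sum_{\alpha\in\dom s}e_\alpha e_{s(\alpha)}^*$ belongs to $\J_f$.

\begin{definition}
Let $F$ be a finite set of ordinals and let $m\ge1$ be an integer. A \emph{grid} of shape
$(F,m)$ is an injection $t:\{0,\dots,m-1\}^F\to\kappa$. It is \emph{above} $\gamma$ if all its
values are at least $\gamma$. For $\zeta\in F$, let $t_\zeta$ be the finite partial injection
\[
 t(a)\longmapsto t(a+1_\zeta)\qquad(a(\zeta)<m-1),
\]
where $1_\zeta$ is the indicator function of $\{\zeta\}$. The grid \emph{follows} a family of
relations $R_\zeta\subseteq\kappa\times\kappa$ if $t_\zeta\subseteq R_\zeta$ for all $\zeta\in F$.
A family $(R_\zeta)_{\zeta<\xi}$ is \emph{rich} if, for all finite $F\subseteq\xi$, all $m$ and
all $\gamma<\kappa$, it is followed by some grid of shape $(F,m)$ above $\gamma$.
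\end{definition}

The empty family is rich, and a family of limit length is rich if its proper initial segments
are. So in building rich families recursively we need only consider successor steps.

\begin{lemma}\label{folner-lemma}
Let $(s_\xi)_{\xi<\theta}$ be partial injections of $\kappa$. Suppose that for every
$f\in\Phi_\kappa$ some $s_\xi$ is $f$-fast, and that for every finite $F\subseteq\theta$ and
every $m$ the family is followed by a grid of shape $(F,m)$. Then $\LR(\kappa)$ holds.
\end{lemma}

\begin{proof}
Let $x_{F,m}$ be the normalized indicator function of the range of such a grid. Then
$\ip{S_{s_\xi}x_{F,m},x_{F,m}}\ge1-1/m$ for $\xi\in F$. Any weak* cluster point of the
corresponding net of vector states takes the value $1$ at every $S_{s_\xi}$, and is therefore
long-range.
\end{proof}

The following is a combinatorial form of the averaging step in \cite[Lemma 3.5]{Orr}.

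\begin{lemma}\label{stack-lemma}
Let $(R_\zeta)_{\zeta<\xi}$ be rich, let $F\subseteq\xi$ be finite, and let $m\ge1$,
$\gamma<\kappa$ and $f\in\Phi_\kappa$. There is a grid $t$ of shape $(F\cup\{\xi\},m)$ above
$\gamma$ such that $t_\zeta\subseteq R_\zeta$ for $\zeta\in F$ and $t_\xi$ is $f$-fast.
\end{lemma}

\begin{proof}
Choose grids $t^0,\dots,t^{m-1}$ of shape $(F,m)$ which follow the family, with $t^0$ above
$\gamma$ and $t^{j+1}$ above $f(\max t^j)$. Put $t(a,j):=t^j(a)$, where $j$ is the coordinate
indexed by $\xi$.
\end{proof}

\begin{theorem}\label{generic-thm}
If $\covm=\dd$ then $\LR(\omega)$ holds. For any regular $\kappa$, if $\dd_\kappa=\kappa^+$
then $\LR(\kappa)$ holds.
\end{theorem}

\begin{proof}
Let $(f_\xi)_{\xi<\dd_\kappa}$ be cofinal in $\Phi_\kappa$. By Lemma~\ref{folner-lemma} it is
enough to build a rich family of partial injections $s_\xi$ in which each $s_\xi$ is
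$f_\xi$-fast.

Suppose $(s_\zeta)_{\zeta<\xi}$ is rich. Let $\mathbb P$ be the set of $f_\xi$-fast partial
injections of size less than $\kappa$, ordered by extension. For finite $F\subseteq\xi$, $m\ge1$
and $\gamma<\kappa$, let $D(F,m,\gamma)$ consist of those $p\in\mathbb P$ for which there is a grid
$t$ of shape $(F\cup\{\xi\},m)$ above $\gamma$ with $t_\xi\subseteq p$ and
$t_\zeta\subseteq s_\zeta$ for $\zeta\in F$. This set is dense: given $p$, use
Lemma~\ref{stack-lemma} to find such a grid lying above $\gamma$ and beyond the domain and range
of $p$, and pass to $p\cup t_\xi$.

There are at most $\max\{|\xi|,\kappa\}<\dd_\kappa$ of these dense sets. Under the first
hypothesis $\mathbb P$ is countable, and by Theorem~\ref{cov-thm} a filter meets them all. Under
the second there are at most $\kappa$ of them, and $\mathbb P$ is closed under unions of chains
of length less than $\kappa$. So we can meet them one at a time along a chain. In either case the
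union $s_\xi$ of the filter or chain is an $f_\xi$-fast partial injection, and
$(s_\zeta)_{\zeta\le\xi}$ is rich.
\end{proof}

\begin{remark}
The condition $\covm=\dd$ is not necessary. Start with a model of Martin's Axiom in which
$2^{\aleph_0}=\aleph_2$, take the family $(s_\xi)$ just constructed, and add $\aleph_1$ random
reals. Every new function from $\omega$ to $\omega$ is bounded by an old one, so the family still
satisfies the hypotheses of Lemma~\ref{folner-lemma}. In the extension $\covm=\aleph_1$ and
$\dd=\aleph_2$; see \cite[Section 11]{BlassHandbook} for these properties of random forcing.
\end{remark}

At a successor cardinal we can do without the generic choice of $s_\xi$. It suffices to know an
upper bound for each of its values, because all the possibilities below that bound can be tried
in parallel. A similar phenomenon for eventually different functions appears in \cite{Hyttinen}.

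\begin{theorem}\label{successor-thm}
$\LR(\lambda^+)$ holds for every infinite cardinal $\lambda$.
\end{theorem}

\begin{proof}
Put $\kappa:=\lambda^+$ and $\theta:=\dd_\kappa$, and let $(f_\xi)_{\xi<\theta}$ be cofinal in
$\Phi_\kappa$.

We first choose $g_\xi\in\Phi_\kappa$ so that the relations
\[
 R_\xi:=\{(\alpha,\beta):f_\xi(\alpha)\le\beta<g_\xi(\alpha)\}
\]
form a rich family. Suppose $(R_\zeta)_{\zeta<\xi}$ is rich, and fix a triple $(F,m,\gamma)$ with
$F\subseteq\xi$. For each $\delta<\kappa$, let $t^\delta$ be a grid above $\max\{\gamma,\delta\}$
given by Lemma~\ref{stack-lemma} with $f=f_\xi$. Take $h\in\Phi_\kappa$ with
$h(\delta)\ge\max t^\delta$ for all $\delta$. There are fewer than $\theta$ triples, so the
resulting functions $h$ are not cofinal, and some $g_\xi\in\Phi_\kappa$ is bounded by none of them.
For each triple there is then a $\delta$ with $g_\xi(\delta)>h(\delta)$. If
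$(\alpha,\beta)\in t^\delta_\xi$ then $\alpha\ge\delta$, and so
\[
 f_\xi(\alpha)\le\beta\le h(\delta)<g_\xi(\delta)\le g_\xi(\alpha).
\]
Thus $t^\delta_\xi\subseteq R_\xi$, and the recursion continues.

Next we claim that for each $\xi$ there are partial injections $s_{\xi,i}\subseteq R_\xi$, for
$i<\lambda$, such that every finite partial injection contained in $R_\xi$ is contained in one of
them. Regard $R_\xi$ as a bipartite graph on two copies of $\kappa$, so that partial injections
are matchings. Each vertex has at most $\lambda$ neighbours. Hence each connected component
$\Gamma$ has size at most $\lambda$, and so does the set $M_\Gamma$ of finite matchings in
$\Gamma$, including the empty one. There are at most $\kappa\le2^\lambda$ components, so by
Theorem~\ref{hmp-thm} the product of the discrete spaces $M_\Gamma$ has a dense subset of size at
most $\lambda$. Each point of that subset gives a matching, namely the union of its coordinates.
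A finite matching meets only finitely many components, and the claim follows.

Since $\theta\le2^\kappa$, Theorem~\ref{hmp-thm} also gives functions $c_\eta:\theta\to\lambda$,
for $\eta<\kappa$, such that every finite partial function from $\theta$ to $\lambda$ extends to
some $c_\eta$. Partition $\kappa$ into $\kappa$ unbounded sets, with increasing enumerations
$\iota_\eta:\kappa\to\kappa$. Define partial injections $s_\xi$ by
\[
 s_\xi(\iota_\eta(\alpha)):=\iota_\eta\bigl(s_{\xi,c_\eta(\xi)}(\alpha)\bigr)
 \qquad\bigl(\eta\le\alpha,\ \alpha\in\dom s_{\xi,c_\eta(\xi)}\bigr).
\]
We check that these satisfy the hypotheses of Lemma~\ref{folner-lemma}.

Given $f$, choose $\xi$ with $f_\xi(\alpha)\ge\sup_{\eta\le\alpha}f(\iota_\eta(\alpha))$ for all
$\alpha$. As $\iota_\eta(\beta)\ge\beta$ for all $\beta$, we get
$s_\xi(\iota_\eta(\alpha))\ge f_\xi(\alpha)\ge f(\iota_\eta(\alpha))$ wherever the left side is
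defined. So $s_\xi$ is $f$-fast.

Given $F$ and $m$, for each $\gamma<\kappa$ there are a grid $t$ of shape $(F,m)$ above $\gamma$ and
a function $c:F\to\lambda$ such that $t_\xi\subseteq s_{\xi,c(\xi)}$ for all $\xi\in F$. There are
fewer than $\kappa$ such functions, so a single $c$ serves for unboundedly many $\gamma$. Choose
$\eta$ so that $c_\eta$ extends $c$, and then a grid $t$ for this $c$ which is above $\eta$. The grid
$\iota_\eta\circ t$ follows $(s_\xi)$.
\end{proof}

\section{When the diagonal ideals are not primitive}\label{negative-sect}

We now take $\kappa=\omega$ and show that long-range states are incompatible with NCF. We begin
with two standard properties of ultrafilters with few generators. The first is due to Ketonen
\cite{Ketonen}, and the second says that such an ultrafilter is not rapid.

\begin{lemma}\label{small-lemma}
Let $\V$ be a free ultrafilter on $\omega$ generated by fewer than $\dd$ sets.
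\begin{enumerate}
\item If $\sigma_n\in\V$ for $n<\omega$, there is a $\sigma\in\V$ with $\sigma\setminus\sigma_n$
finite for all $n$.
\item There is a $k\in\Phi_\omega$ such that $\bigcup_n\sigma_n\notin\V$ whenever
$\sigma_n\subseteq[k(n),\infty)$ and $|\sigma_n|\le4^n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a base for $\V$ of size less than $\dd$. If a function $k_\tau:\omega\to\omega$ is given for
each $\tau$ in the base, there is a $k\in\Phi_\omega$ which exceeds each $k_\tau$ at some point.

For (1), assume the $\sigma_n$ decrease and use $k_\tau(n):=\min(\tau\cap\sigma_n)$. The set
$\sigma:=\bigcup_n(\sigma_n\cap[0,k(n)])$ meets every $\tau$ in the base, so it is in $\V$, and each
$\sigma\setminus\sigma_n$ is finite.

For (2), choose $k_\tau(n)$ so that $\tau$ has at least $4^n$ elements below $k_\tau(n)$. For every
$n$, the set $\bigcup_j\sigma_j$ has at most $\sum_{j<n}4^j<4^n$ elements below $k(n)$. So it
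contains no member of the base.
\end{proof}

\begin{proposition}\label{null-prop}
Let $\varphi$ be a long-range state on $\B_\omega$, let $h:\omega\to\omega$ be finite-to-one, and let
$\V$ be a free ultrafilter generated by fewer than $\dd$ sets. Then
$\varphi(P_{h^{-1}(\sigma)})=0$ for some $\sigma\in\V$.
\end{proposition}

\begin{proof}
Write $E(\sigma):=P_{h^{-1}(\sigma)}$ and $E_i:=E(\{i\})$, and let
$c:=\inf_{\sigma\in\V}\varphi(E(\sigma))$. Each $E_i$ has finite rank, so $\varphi(E_i)=0$. By
Lemma~\ref{small-lemma}(1) the infimum is therefore attained. Suppose, for a contradiction, that
$c>0$.

The projections $E(\sigma)$, for $\sigma\in\V$, decrease in $\B_\omega^{**}$ to a projection $q$ with
$\varphi(q)=c$. The state $\chi:=c^{-1}\varphi(q\,\cdot\,q)$ satisfies $\chi(z)=1$, since $z$ is
central. So $\chi$ is long-range, and
\begin{equation}\label{chi-equ}
 \chi(X)=\chi(XE(\sigma))\qquad(X\in\B_\omega,\ \sigma\in\V).
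\end{equation}
Take $k$ from Lemma~\ref{small-lemma}(2), and choose $f\in\Phi_\omega$ so that $h(j)\ge k(n)$ whenever
$j\ge f(n)$. We shall show that $\chi(X)=0$ for every contraction $X\in\J_f$, which is the required
contradiction.

The vector $X^*e_n$ is supported in $[f(n),\infty)$, so $E_iX^*e_n=0$ for $i<k(n)$. Hence the sets
\[
 \sigma_n:=\{i:\|E_iX^*e_n\|^2>4^{-n}\}
\]
satisfy $\sigma_n\subseteq[k(n),\infty)$ and $|\sigma_n|\le4^n$. The complement $\sigma$ of their union
is thus in $\V$. Put $Y:=XE(\sigma)$, so that $\chi(X)=\chi(Y)$ by (\ref{chi-equ}). The vectors
$w_n:=Y^*e_n$ satisfy
\[
 \sup_i\|E_iw_n\|^2\le4^{-n},\qquad\sum_i\|E_iw_n\|^2\le1 .
\]
Writing $\|\cdot\|_2$ for the Hilbert--Schmidt norm, we obtain
\begin{equation}\label{hs-equ}
 \sum_i\|YE_iY^*\|_2^2\le\sum_{m,n}\sum_i\|E_iw_m\|^2\|E_iw_n\|^2
 \le\sum_{m,n}4^{-\max\{m,n\}}<\infty .
\end{equation}

Fix an integer $r\ge1$, and partition $\omega$ into sets $\tau_1,\dots,\tau_r$ by assigning each point
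to one of them independently and uniformly at random. Consider
\[
 K_j:=YE(\tau_j)Y^*-\tfrac1r\,YY^*=\sum_i\bigl(1_{\tau_j}(i)-\tfrac1r\bigr)YE_iY^* .
\]
Each matrix entry of $K_j$ is an absolutely convergent sum of independent random variables of mean
zero, and the coefficients $1_{\tau_j}(i)-1/r$ have variance at most $1$. Summing over the entries
shows that the expectation of $\|K_j\|_2^2$ is at most the left side of (\ref{hs-equ}). So we may fix
a partition for which $K_1,\dots,K_r$ are all compact, and hence annihilated by $\chi$. One of the
$\tau_j$ belongs to $\V$. For that $j$, equation (\ref{chi-equ}) and the Cauchy--Schwarz inequality give
\[
 |\chi(Y)|^2=|\chi(YE(\tau_j))|^2\le\chi(YE(\tau_j)Y^*)=\tfrac1r\,\chi(YY^*)\le\tfrac1r .
\]
As $r$ was arbitrary, $\chi(X)=\chi(Y)=0$.
\end{proof}

\begin{theorem}\label{negative-thm}
NCF implies that $\LR(\omega)$ fails.
\end{theorem}

\begin{proof}
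Suppose $\varphi$ is a long-range state. The sets $\sigma$ with $\varphi(P_\sigma)=1$ form a filter which
contains the cofinite sets. Extend it to an ultrafilter $\U$. Then $\U$ is free, and $\varphi(P_\sigma)>0$
for every $\sigma\in\U$. By Theorem~\ref{ncf-thm} there is a finite-to-one $h$ such that $\V:=h(\U)$ is
generated by fewer than $\dd$ sets. But $\varphi(P_{h^{-1}(\sigma)})>0$ for every $\sigma\in\V$, contrary to
Proposition~\ref{null-prop}.
\end{proof}

We can now answer Lance's question.

\begin{theorem}\label{main-thm}
For nest algebras on separable Hilbert spaces the following statements are equivalent.
\begin{enumerate}
\item Every diagonal ideal of every nest algebra is both left and right primitive.
\item Some limit diagonal ideal of some nest algebra is left or right primitive.
\item $B(\ell^2)$ has a long-range state.
\end{enumerate}
They are true if $\covm=\dd$ and false under NCF. If ZFC is consistent, they are therefore independent
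of ZFC.

On an arbitrary Hilbert space, every limit diagonal ideal whose cofinality is a successor cardinal is
left and right primitive. Under the Generalized Continuum Hypothesis, every diagonal ideal is left and
right primitive.
\end{theorem}

\begin{proof}
The diagonal ideals which are not limits are always left and right primitive, and on a separable space
the others have cofinality $\omega$. So the equivalence follows from Theorem~\ref{criterion-thm}. The
next assertion follows from Theorems~\ref{generic-thm} and~\ref{negative-thm}, and independence from the
consistency of the Continuum Hypothesis and of NCF. The last two assertions follow from
Theorem~\ref{criterion-thm} together with Theorems~\ref{successor-thm} and~\ref{generic-thm}, since
$2^\kappa=\kappa^+$ implies $\dd_\kappa=\kappa^+$.
\end{proof}

Our arguments leave two set-theoretic questions open.

\begin{question}
Can $\LR(\kappa)$ fail for an uncountable regular $\kappa$? Such a cardinal would have to be weakly
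inaccessible, with $\dd_\kappa>\kappa^+$.
\end{question}

\begin{question}
Does $\LR(\omega)$ imply that there is a rapid ultrafilter? Is it equivalent to a familiar combinatorial
principle?
\end{question}

\section{The infinite upper triangular operators}\label{upper-sect}

Let $\K$ be the ideal of compact operators on $\ell^2(\omega)$. The algebra $\T(\omega)$ has just one
limit diagonal ideal, $\I_\infty:=\I_I^-=\T(\omega)\cap\K$. The quotient $\T(\omega)/\I_\infty$ is
isomorphic to $\qt/\K$, where $\qt:=\T(\omega)+\K$ is the quasitriangular algebra. Orr showed that this
quotient is primitive under the Continuum Hypothesis \cite[Section 6.1]{Orr}.
Theorem~\ref{main-thm} and Remark~\ref{prime-remark} give the following.

\begin{corollary}
The Banach algebra $\qt/\K$ is prime and semisimple. It is primitive if and only if $\LR(\omega)$ holds,
and so its primitivity is independent of ZFC.
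\end{corollary}

NCF is equivalent to the statement that $\K$ is not the sum of two strictly smaller ideals of $B(\ell^2)$
\cite{Blass87}. Thus if $\qt/\K$ is primitive then $\K$ is such a sum.

We finish by showing that the construction in Theorem~\ref{pure-thm} accounts for all the faithful
irreducible representations of $\qt/\K$. In particular, each of them can be realized on a Hilbert space and
extended to a $*$-representation of the Calkin algebra.

\begin{theorem}
Up to equivalence, the irreducible representations of $\T(\omega)$ with kernel $\I_\infty$ are exactly the
restrictions to $\T(\omega)$ of the GNS representations of the pure long-range states on $\B_\omega$.
\end{theorem}

\begin{proof}
Such a GNS representation is irreducible on $\T(\omega)$ by Theorem~\ref{pure-thm}. It annihilates $\K$, so
its kernel is exactly $\K$ because the Calkin algebra is simple.

Conversely, let $\L$ be a maximal left ideal of $\T(\omega)$ such that $\T(\omega)/\L$ has annihilator
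$\I_\infty$. As in the proof of Theorem~\ref{criterion-thm}, there is a state $\varphi$ on $\B_\omega$ which
vanishes on $\L$. Each $\J_f$ is an ideal not contained in $\I_\infty$, so it meets $I+\L$. Also
$P_n\J_f\subseteq\I_\infty\subseteq\L$ for $n<\omega$. By Lemma~\ref{nonvanishing-lemma},
$\varphi(z)=\rho(\varphi)>0$.

Let $T\in\L$. Then $\varphi(XT)=0$ for $X\in\J_f$, and hence for $X\in\J_f^{\perp\perp}$. Taking $X=zT^*$
gives $\varphi(zT^*T)=0$. Now apply Theorem~\ref{pure-thm}(1) to the long-range state $z\varphi/\varphi(z)$.
We obtain a pure long-range state $\psi$ with $\psi(T^*T)=0$ for all $T\in\L$. Let $\pi$ be its GNS
representation, with cyclic vector $v$. The module map $T\mapsto\pi(T)v$ takes $\T(\omega)$ onto $\H_\pi$, by
Theorem~\ref{pure-thm}(2). Its kernel is a proper left ideal containing $\L$, and so equals $\L$. It therefore
induces an isomorphism of $\T(\omega)/\L$ onto $\H_\pi$.
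\end{proof}

\end{document}
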